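# A short proof of the subgeometric convergence formula for finite-level M/G/1-type Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masuyama, Katsumata and Kimura found the exact rate at which the stationary distribution of an M/G/1-type Markov chain truncated at level $N$ converges as $N\to\infty$. They assumed that the level increments have subexponential integrated tails and finite second moments. We give a short elementary proof, which applies the stationarity equation to two test functions. It uses no matrix-analytic theory, no coupling and no prior knowledge of the stationary tail. It also shows that the second-moment assumption is unnecessary.

## 1. The theorem

Let $Z_t=(X_t,J_t)$ be a Markov chain on
$$S=(\{0\}\times\mathbb M_0)\cup(\{1,2,\dots\}\times\mathbb M_1),$$
where $\mathbb M_0$ and $\mathbb M_1$ are finite. The *level* of $x=(k,i)$ is $|x|=k$. Partitioned by levels, the transition matrix is
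$$
P=\begin{pmatrix}
B(0)&B(1)&B(2)&B(3)&\cdots\\
B(-1)&A(0)&A(1)&A(2)&\cdots\\
O&A(-1)&A(0)&A(1)&\cdots\\
O&O&A(-1)&A(0)&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
$$
Write $e$ for a column of ones, and put $A=\sum_jA(j)$ and $\mu=\sum_j jA(j)e$.

**(H1)** The matrices $P$ and $A$ are irreducible, $\sum_{j\ge1}jB(j)e<\infty$, and $\delta:=-\varpi\mu>0$, where $\varpi$ is the stationary distribution of $A$.

Under (H1) the chain is positive recurrent, by Foster's criterion and (3) below. Let $\pi$ be its stationary distribution.

For $N\ge1$, the *finite-level chain* takes a step according to $P$ and then replaces the new state $(k,i)$ by $(\min(k,N),i)$. This is the last-column-block-augmented truncation $P^{(N)}$ of [1]. Let $\pi_N$ be any stationary distribution of this chain, extended by zero to $S$.

A distribution $F$ on $\{0,1,\dots\}$ with tail $\bar F=1-F>0$ is *subexponential* if
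$$\mathbb P(Y+Y'>n)/\bar F(n)\to2,$$
where $Y$ and $Y'$ are independent with law $F$.

**(H2)** There are a subexponential $F$ and finite vectors $c_A,c_B$ such that, as $n\to\infty$,
$$
\frac{\sum_j(j-n-1)^+A(j)e}{\bar F(n)}\to c_A,\qquad
\frac{\sum_{j\ge0}(j-n-1)^+B(j)e}{\bar F(n)}\to c_B .
$$

The numerators are the double tail sums $\bar{\bar A}(n)e$ and $\bar{\bar B}(n)e$ of [1]. Put $c(0,i)=(c_B)_i$ and $c(k,i)=(c_A)_i$ for $k\ge1$, and let
$$\gamma=\sum_{x\in S}\pi(x)c(x).$$

**Theorem.** *Under (H1) and (H2), for every $s\in S$,*
$$
\lim_{N\to\infty}\frac{\pi_N(s)-\pi(s)}{\bar F(N)}=\frac{\gamma}{\delta}\,\pi(s).\tag{1}
$$

In the notation of [1], $\delta=-\sigma$ and $\gamma=\boldsymbol\pi(0)c_B+\bar{\boldsymbol\pi}(0)c_A$. So (1) is the main formula of [1], written entry by entry.

## 2. Previous work and what is new

Masuyama, Katsumata and Kimura [1, Theorem 5.12] obtained (1) under (H1), (H2), the condition $(c_A,c_B)\ne0$, and the further assumption that $\sum_{j\ge1}j^2A(j)$ and $\sum_{j\ge1}j^2B(j)$ are finite. (All references to [1] are to its arXiv version.) Theirs is the only earlier proof I know. It uses:

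- two Foster–Lyapunov drift conditions;
- explicit formulas for mean passage times in terms of the $G$-matrix;
- the block decomposition of a "fundamental deviation matrix";
- a preliminary convergence estimate in total variation;
- a pathwise comparison of the finite and infinite chains;
- Masuyama's theorem on the subexponential tail of $\pi$ [2, Theorem 3.1], and a theorem on tails of matrix convolutions.

Ouchi and Masuyama [3] proved the same formula for a different truncation, which caps the *increments* at $N$. They need only a long-tailed $F$ and no second moment. In their model the amount cut off does not grow as the chain climbs, so the main difficulty of the present problem does not arise. For queues without phases, subexponential loss-rate asymptotics go back to Jelenković [4].

**What is new.** The proof in Section 3 replaces all the ingredients above by one linear drift function and one scalar inequality. It also removes the second-moment assumption. For example, (1) now covers increment tails asymptotic to multiples of $n^{-\beta}$ with $1<\beta\le2$. The asymptotics of the stationary level tail, an input in [1], follow as a by-product in Section 4.

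The main idea is to estimate the sum
$$\text{(loss rate at the ceiling)}+\delta\cdot\text{(probability of being at level $n$ or above)},$$
rather than either term alone. This sum satisfies a convolution inequality uniformly in $N$. The definition of subexponentiality then gives the sharp upper bound, even though the constant in the inequality is crude.

**Borrowed ideas.** Identity (2) is the usual perturbation identity, as in [1, Lemma 5.1]. The function $v$ is standard and also appears in [1, Lemma 4.4]. For finite chains, Cho and Meyer [5] expressed relative changes of stationary probabilities through mean hitting times. The estimate of a ratio to $\bar F$ in Step 3 is in the spirit of the usual proof of Kesten's bound [6].

**Facts used without proof.** Beyond Foster's criterion and basic probability, we use two textbook facts.

- In an irreducible positive recurrent chain, mean hitting times are finite, and the mean return time to $s$ is $1/\pi(s)$ (Kac's formula).
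- A subexponential $F$ is *long-tailed*: $\bar F(n+d)/\bar F(n)\to1$ for each fixed integer $d$ [6, Lemma 3.2].

## 3. Proof of the theorem

Throughout, $(Z_t)$ is the **untruncated** chain. We write $\mathbb E_x$ when it starts from $x$, and $\mathbb P_N,\mathbb E_N$ when it starts from $\pi_N$. As $x$ varies, the increment $X_1-X_0$ has only finitely many possible laws, and by (H1) each has finite mean. Define the loss rate and the mass of the top level by
$$\ell_N=\mathbb E_N(X_1-N)^+,\qquad q_N=\mathbb P_N(X_0=N).$$

Stationarity of $\pi_N$ says that $(\min(X_1,N),J_1)$ has the same law as $Z_0$ under $\mathbb P_N$. Hence $\mathbb P_N(X_1>N)\le q_N$, and every function $g$ on $S$ of at most linear growth satisfies
$$
\sum_x\pi_N(x)\,(Pg-g)(x)=\mathbb E_N\big[g(X_1,J_1)-g(N,J_1);\,X_1>N\big].\tag{2}
$$

Since $A$ is irreducible and $\varpi(\mu+\delta e)=0$, the equation $(I-A)a=\mu+\delta e$ has a solution. Adding a multiple of $e$, we may assume $1\le a_i\le\alpha$ for all $i$, where $\alpha$ is an integer. Put $v(k,i)=k+a_i$ for $k\ge1$, and $v=0$ on level $0$. Then
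$$
|x|\le v(x)\le|x|+\alpha\quad\text{for all }x,\qquad Pv(x)=v(x)-\delta\quad\text{for }|x|\ge2.\tag{3}
$$

### Step 1. Reduction to the loss rate

We show that, for each fixed $s$,
$$
\frac{\pi_N(s)}{\pi(s)}-1=\frac{\ell_N}{\delta}+O(q_N).\tag{4}
$$

Let $h(x)$ be the mean time to hit $s$ from $x$, with $h(s)=0$. Conditioning on the first step, and using Kac's formula at $s$, gives
$$Ph-h=\frac{\mathbf 1_{\{s\}}}{\pi(s)}-1.$$

Let $\tau\ge0$ be the hitting time of the finite set $D=\{s\}\cup\{x:|x|\le1\}$. Both $\mathbb E_x\tau$ and $\sup_y\mathbb E_y|v(Z_1)-v(y)|$ are finite. So Fubini's theorem and (3) give
$$
\mathbb E_xv(Z_\tau)-v(x)=\sum_{t\ge0}\mathbb E_x\big[v(Z_{t+1})-v(Z_t);\,\tau>t\big]=-\delta\,\mathbb E_x\tau .
$$
By the strong Markov property, $h(x)=\mathbb E_x\tau+\mathbb E_xh(Z_\tau)$. Therefore
$$(\delta h-v)(x)=\mathbb E_x\big[(\delta h-v)(Z_\tau)\big].$$
This is bounded in $x$, because $D$ is finite. Thus $h(x)=|x|/\delta+O(1)$, and (2) with $g=h$ gives (4).

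### Step 2. A level-crossing inequality

Put $\psi_x(n)=\mathbb E_x(X_1-n)^+$ for $n\in\mathbb Z$. We show that, for $2\le n\le N$,
$$
T_N(n):=\ell_N+\delta\,\mathbb P_N(X_0\ge n)\;\le\;\sum_{|x|<n}\pi_N(x)\,\psi_x(n-\alpha).\tag{5}
$$

Take $g(x)=(v(x)-n)\mathbf 1\{|x|\ge n\}$ in (2). The right side is exactly $\ell_N$. On the left side there are two cases.

- If $|x|\ge n$, then $X_1\ge n-1\ge1$. Since all $a_i\ge1$, we have $v(Z_1)\ge n$, and so $g(Z_1)\le v(Z_1)-n$. By (3), $(Pg-g)(x)\le-\delta$.
- If $|x|<n$, then $g(x)=0$ and $g(Z_1)\le(X_1+\alpha-n)^+$. So $(Pg-g)(x)\le\psi_x(n-\alpha)$.

This proves (5).

### Step 3. The upper bound

By (H2) and long-tailedness, for each fixed state $x$ and integer $d$,
$$
\psi_x(n-d)/\bar F(n)\to c(x)\qquad(n\to\infty).\tag{6}
$$
Let $Y,Y'$ be independent with law $F$. There is a constant $C>0$ such that
$$
\psi_x(n-\alpha)\le C\delta\;\mathbb P(Y\ge n-|x|)\qquad\text{whenever }|x|<n.\tag{7}
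$$
Indeed, with $j=n-|x|\ge1$, the ratio to be bounded is $\mathbb E_x(X_1-X_0+\alpha-j)^+/\bar F(j-1)$. For each of the finitely many increment laws, it has a finite limit as $j\to\infty$.

For $n\ge2$ define
$$r(n)=\sup_{N\ge n}\frac{T_N(n)}{\bar F(n)}.$$
This is finite, since (5) and (7) give $T_N(n)\le C\delta$. We claim that
$$
\limsup_{n\to\infty}r(n)\le\gamma.\tag{8}
$$

*A recursive inequality.* Let $2\le m\le n\le N$. Put $U=\max(m,n-Y)$, so that $m\le U\le n$. By (7), the levels $m,\dots,n-1$ contribute to the sum in (5) at most
$$
C\delta\sum_{m\le|x|<n}\pi_N(x)\,\mathbb P(U\le|x|)=C\,\mathbb E\big[T_N(U)-T_N(n)\big].
$$
Hence
$$
(1+C)\,T_N(n)\le\sum_{|x|<m}\pi_N(x)\psi_x(n-\alpha)+C\,\mathbb E\,T_N(U).\tag{9}
$$
In the last term, $T_N(U)\le\bar F(U)\max_{m\le k\le n}r(k)$. Splitting according to whether $Y\le n$, we get
$$
\begin{aligned}
\mathbb E\,\bar F(U)&\le\mathbb E\big[\bar F(n-Y);\,Y\le n\big]+\bar F(m)\bar F(n)\\
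&=\mathbb P(Y+Y'>n)-\bar F(n)+\bar F(m)\bar F(n)\;\le\;(1+\varepsilon_m)\bar F(n),
\end{aligned}
$$
where
$$\varepsilon_m=\bar F(m)+\sup_{k\ge m}\left|\frac{\mathbb P(Y+Y'>k)}{\bar F(k)}-2\right|.$$
Subexponentiality says that $\varepsilon_m\to0$. Divide (9) by $\bar F(n)$ and take the supremum over $N\ge n$. For all $n\ge m\ge2$ this gives
$$
(1+C)\,r(n)\le b_m(n)+C(1+\varepsilon_m)\max_{m\le k\le n}r(k),\tag{10}
$$
where
$$b_m(n)=\sup_{N\ge n}\sum_{|x|<m}\pi_N(x)\,\frac{\psi_x(n-\alpha)}{\bar F(n)}.$$
For fixed $m$ the sum has finitely many terms, so $b_m$ is bounded by (6).

*The sequence $r$ is bounded.* Fix $m$ with $C\varepsilon_m\le\frac12$. Whenever $r(n)=\max_{m\le k\le n}r(k)$, inequality (10) gives $r(n)\le2b_m(n)$. So the running maxima of $r$ are bounded, and hence so is $r$.

*The sharp constant.* It follows that
$$\ell_N+\delta q_N=T_N(N)\le r(N)\bar F(N)\to0.$$
By (4), $\pi_N(x)\to\pi(x)$ for every $x$. Together with (6), this shows that for every fixed $m\ge2$,
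$$\lim_{n\to\infty}b_m(n)=\sum_{|x|<m}\pi(x)c(x)\le\gamma .$$
Let $L=\limsup_n r(n)$, which is finite. Letting $n\to\infty$ in (10) gives
$$(1+C)L\le\gamma+C(1+\varepsilon_m)\sup_{k\ge m}r(k).$$
Letting $m\to\infty$ gives $(1+C)L\le\gamma+CL$, which is (8).

### Step 4. Conclusion

We have $\ell_N=\sum_x\pi_N(x)\psi_x(N)$, and $\pi_N\to\pi$ pointwise. Fatou's lemma and (6) give the first inequality below, and (8) gives the last:
$$
\gamma\le\liminf_{N\to\infty}\frac{\ell_N}{\bar F(N)}\le\limsup_{N\to\infty}\frac{\ell_N+\delta q_N}{\bar F(N)}\le\gamma .
$$
Hence $\ell_N/\bar F(N)\to\gamma$ and $q_N/\bar F(N)\to0$. Substituting into (4) proves (1). ∎

## 4. A by-product: the stationary tail

The corollaries of the main theorem in [1] restate (1) with other normalisations. Only one of them needs more than (H2), namely normalisation by the stationary tail
$$\Pi(n)=\sum_{|x|>n}\pi(x).$$
In [1] its asymptotics are quoted from [2]. They also follow from the argument above.

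**Corollary.** *Under (H1) and (H2), $\Pi(n)/\bar F(n)\to\gamma/\delta$. If $(c_A,c_B)\neq0$, then for every $s\in S$,*
$$\lim_{N\to\infty}\frac{\pi_N(s)-\pi(s)}{\Pi(N)}=\pi(s).$$

*Proof.* Since $\pi_N\to\pi$ pointwise and levels are finite, $\mathbb P_N(X_0>n)\to\Pi(n)$. So $\delta\,\Pi(n)\le r(n)\bar F(n)$, and (8) gives $\limsup_n\Pi(n)/\bar F(n)\le\gamma/\delta$.

For the lower bound, let $n>\alpha$ and take $g=(v-n)^+$ in (2). The right side is at most $\ell_N$, which tends to $0$. On the left side there are again two cases.

- If $v(x)>n$, then $|x|>n-\alpha\ge1$, so $(Pg-g)(x)\ge-\delta$ by (3).
- If $v(x)\le n$, then $(Pg-g)(x)=Pg(x)\ge\psi_x(n)$.

Letting $N\to\infty$ gives
$$\delta\,\Pi(n-\alpha)\ge\sum_{x:\,v(x)\le n}\pi(x)\psi_x(n).$$
By Fatou's lemma, (6) and long-tailedness, $\liminf_n\Pi(n)/\bar F(n)\ge\gamma/\delta$.

Finally, $(c_A,c_B)\ne0$ implies $\gamma>0$, so the second assertion follows from the first and (1). ∎
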